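# Special subvarieties meeting the ordinary Torelli locus

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how the Torelli locus meets special subvarieties of $\mathcal A_g$ at ordinary points in characteristic $p$, without assuming a group action on the curves. Let $C$ be an ordinary curve of large genus that has no correspondences of small degree. If $C$ is not too special for higher rank Brill–Noether theory, we prove that its Jacobian is an isolated point of the intersection of the Torelli locus with any special subvariety of dimension up to a constant times $\log_p g$. Without the Brill–Noether hypothesis, and for odd $p$, we prove that the Torelli locus contains no non-degenerate Serre–Tate subtorus through this point.

*Mathematics Subject Classification:* 14G35, 14H40, 14H60.

*Keywords and Phrases:* Special subvarieties, Jacobians, Serre–Tate theory.

## Introduction

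**0.1.** The Coleman–Oort conjecture predicts that, for large $g$, no special subvariety of $\mathcal A_g$ of positive dimension is generically contained in the Torelli locus. Moonen [14] showed that families of cyclic covers of $\mathbb P^1$ give exactly twenty such subvarieties, all with $g\le 7$. Over $\mathbb C$, a recent preprint of Chen [1] proves the conjecture for $g\ge1000$, using Hodge theory and the Bogomolov–Miyaoka–Yau inequality.

That theorem leaves two further questions open. One is the analogue of the conjecture in characteristic $p$. The other, in the spirit of the Zilber–Pink conjecture, asks whether a special subvariety of small dimension can even meet the open Torelli locus in a curve.

At ordinary points both questions become local, because special subvarieties are linear in Serre–Tate coordinates. The relevant infinitesimal invariant was introduced by Dwork and Ogus [3]. It was evaluated for cyclic and abelian covers of $\mathbb P^1$ in [2], [14] and [12], by means of explicit Cartier matrices. Here we treat curves for which no such formulas exist.

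**0.2.** Let $C$ be a smooth projective curve of genus $g\geq 2$ over an algebraically closed field $k$ of characteristic $p$. By a *correspondence* we mean an irreducible curve $\Gamma\subset C\times C$, other than the diagonal $\Delta$, that dominates both factors. Its *degree* is the sum of the degrees of the two projections. We put
$$\sigma(C):=\inf\{\deg E/\operatorname{rk}E\ \mid\ E\ne0 \text{ semistable},\ h^0(E)\ge 2\operatorname{rk}E\}.$$
This higher rank version of the gonality is closely related to the Clifford indices of Lange and Newstead [10].

Suppose $C$ is ordinary, with Jacobian $J$. Let $\mathfrak M$ and $\mathfrak A$ be the formal deformation spaces over $k$ of $C$ and of the polarized $J$. Then $\mathfrak A$ is a formal torus. A one-dimensional subtorus has the form $q=(1+t)^B$, where $B$ is a symmetric bilinear form on $T_pJ(k)$ that is non-zero modulo $p$. The *corank* of the subtorus is the dimension of the kernel of $B \bmod p$.

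**0.3. Main theorem.** — *Let $n$ and $e$ be positive integers, and put $M=100\,p^ne$. Let $C$ be an ordinary curve of genus $g\ge M^{18}$ that has no correspondence of degree $\le M^4$.*

*(i) If $\sigma(C)\ge g/e$, then no non-zero tangent vector of $\mathfrak M$ maps into the tangent space of a formal subtorus of $\mathfrak A$ of dimension $\le n$.*

*(ii) Let $p$ be odd, $n=1$ and $e=9(p+1)^32^p$. If a one-dimensional formal subtorus of $\mathfrak A$ lies in the image of $\mathfrak M$, even if only modulo $t^3$, then its corank is greater than $g/e$.*

No condition on $\sigma(C)$ is imposed in (ii).

**0.4. Corollary.** — *Let $k=\overline{\mathbb F}_p$. Let $S\subset\mathcal A_g$ be a special subvariety of positive dimension, and suppose its reduction $S_k$ at a place above $p$ contains $J$.*

*(i) Under the assumptions of 0.3(i), no component of $S_k$ through $J$ lies in the Torelli locus. If $\dim S\le n$, then $C$ is an isolated point of the inverse image of $S_k$ in $\mathcal M_g$. In that case every lifting of $C$ to characteristic $0$ with Jacobian in $S$ is an isolated point of the inverse image of $S$.*

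*(ii) Under the assumptions of 0.3(ii), suppose $S$ is a Hilbert modular variety for an order of discriminant prime to $p$, or a prime-to-$p$ Hecke translate of the diagonal modular curve. Then no component of $S_k$ through $J$ lies in the Torelli locus.*

In (i) the type of $S$ and its level at $p$ are arbitrary.

**0.5.** These results do not prove the Coleman–Oort conjecture in characteristic $p$, and they do not lower the bound $1000$ over $\mathbb C$. Two cases escape them: curves with a correspondence of small degree, and subtori of large corank at curves with small $\sigma(C)$.

The condition on $\sigma(C)$ holds with $e=O(\log g)$ for the general curve, and for curves whose number of points over a fixed finite field grows linearly with $g$; see 2.4. Some hypothesis is needed in 0.3(i). On the ordinary curve $y^p-y=\sum_i 1/(x-a_i)$, the polar part of $y$ at a ramification point defines a Frobenius-fixed class in $H^1(C,\mathcal O)$. The Schiffer variation at that point is therefore tangent to a one-dimensional subtorus.

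**0.6.** The proof starts from the observation that a vector tangent to a small subtorus gives a linear map $\nu\colon H^0(C,K)\to k(C)$ whose poles are governed by a differential operator of bounded order. We apply $\nu$ to the large matrices of differential forms that come from special bundles. This produces matrices of rational functions of degree $O(g)$, whatever their size.

Either one of these is a higher rank pencil of small slope, or $d\nu$ has bounded rank on all the matrices of forms. In the second case we show that $d\nu$ is supported on a curve of bounded degree over $C$ in $C\times C$, and intersection theory gives a contradiction. For (ii) we then use a pencil of small slope to obstruct contact of second order.

The step from bounded rank to bounded support is modelled on the description of the canonical curve by quadrics of rank four (Green [6]), and on the determinantal equations of Eisenbud, Koh and Stillman [4]. The map $\nu$ can be viewed as an element of the dual of the cokernel of a higher Gaussian map in the sense of Wahl [16].

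**0.7.** Section 1 collects what we need from Serre–Tate theory and deduces the corollary. Section 2 introduces pencils of higher rank, and Section 3 contains the main technical result. The two parts of the theorem are proved in Sections 4 and 5.

**0.8.** *Notation.* We write $K$ and $\Theta$ for the canonical and tangent bundles of $C$, and $\operatorname{gon}(C)$ for its gonality. We put $V=H^0(C,K)$ and identify $V^*$ with $H^1(C,\mathcal O)$. A class in $H^1$ of a line bundle is represented by rational sections $s_i$, indexed by an affine open cover $\{U_i\}$, such that $s_j-s_i$ is regular on $U_i\cap U_j$.

## §1. Some preliminaries about Serre–Tate coordinates

**1.1.** Let $C$ be ordinary, and let $\Lambda\subset V$ be the $\mathbb F_p$-space of forms fixed by the Cartier operator. Then $V=\Lambda\otimes k$ and $\Lambda=T_pJ(k)/p$. We have $\mathfrak A=\operatorname{Hom}(\operatorname{Sym}^2T_pJ(k),\widehat{\mathbb G}_m)$, with universal pairing $q$. Choose a basis $\alpha_1,\dots,\alpha_g$ of $\Lambda$.

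Consider a deformation of $C$ over $k[[t]]$ and a derivation $\theta$ of $k[[t]]$. We use the following result of Katz ([7], Theorem 3.7.1 and Section 4). Each $\alpha\in\Lambda$ extends canonically to a relative form $\alpha(t)$, and the Gauss–Manin connection satisfies
$$\nabla_\theta\,\alpha(t)=\sum_j \theta\log q(\alpha,\alpha_j)\cdot\eta_j ,\tag{1.1}$$
where $\eta_1,\dots,\eta_g$ is the dual horizontal basis of the unit root part of de Rham cohomology. At $t=0$ the $\eta_j$ come from $H^1(C,\mathcal O)$ by Frobenius, so they vanish on affine open subsets of $C$.

**1.2.** We regard $\xi\in H^1(C,\Theta)$ as a linear form on $H^0(C,K^2)$. Its *$\mathbb F_p$-rank* is the dimension of the $\mathbb F_p$-subspace of $k$ spanned by the numbers $\xi(\alpha\beta)$ with $\alpha,\beta\in\Lambda$. By (1.1) these numbers are, up to sign, the derivatives of the $\log q(\alpha,\beta)$ along $\xi$. Hence a vector that maps into the tangent space of a subtorus of dimension $\le n$ has $\mathbb F_p$-rank $\le n$.

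**1.3.** We work with an auxiliary level structure prime to $p$. Let $S$ be a special subvariety, and take its Zariski closure over the integers of a $p$-adic field. By a theorem of Noot ([15]; see also [13], Theorem 4.2), after a finite extension of scalars the completion of this closure at a closed ordinary point is a finite union of torsion translates of formal subtori. The reduced branches of the special fibre $S_k$ at such a point are therefore subtori of dimension $\dim S$.

**1.4.** *Proof of Corollary 0.4, assuming the main theorem.* The curve $C$ is not hyperelliptic, as it has no correspondence of degree $2$. By Max Noether's theorem $\mathfrak M\to\mathfrak A$ is a closed immersion. Its image is the completion of the Torelli locus at $J$. A component of $S_k$ through $J$ inside the Torelli locus would thus give a one-dimensional subtorus of $\mathfrak A$ inside $\mathfrak M$, contrary to 0.3(i).

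If $\dim S\le n$, the inverse image in $\mathfrak M$ of each branch of $S_k$ has zero tangent space, so it is a point. The assertion about liftings follows from the semicontinuity of fibre dimensions.

In the situation of (ii), every branch contains a subtorus of corank $0$. For a Hilbert modular variety with order $O$, the module $T_pJ(k)$ is free of rank one over $O\otimes\mathbb Z_p$, and we take the trace form for $B$. For the diagonal modular curve, $B$ is the identity matrix, and a prime-to-$p$ isogeny does not change the corank. ∎

## §2. The setup: pencils of higher rank and correspondences

**2.1.** For an $a\times b$ matrix $X$ over $k(C)$, define
$$\deg X:=\operatorname{length}\big((\mathcal O^a+X\mathcal O^b)/\mathcal O^a\big).$$
This is also the colength in $\mathcal O^b$ of the subsheaf on which $X$ is regular. It does not increase when we pass to a submatrix. Put
$$\gamma(C):=\inf_{dX\ne0}\ \deg X/\operatorname{rk}(dX).$$
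Passing to submatrices, we see that it suffices to consider square matrices with $dX$ invertible. We call such a matrix, of size $r$, a *pencil* of rank $r$ and slope $\deg X/r$.

**2.2. Lemma.** — *We have $\sigma(C)\le\gamma(C)\le\operatorname{gon}(C)$.*

*Proof.* A non-constant function of minimal degree is not a $p$th power, which gives the second inequality.

Let $X$ be a pencil of rank $r$. The bundle $F=\mathcal O^r+X\mathcal O^r$ has degree $\deg X$. It is generated by $W=k^r\oplus k^r$ through $(u,v)\mapsto u+Xv$. Suppose a subspace $W'\subset W$ generates a subsheaf $F'$ of rank $r'$. If $(u,v)\in W'\otimes k(C)$ and $u+Xv=0$, then $dX\cdot v=-(du+X\,dv)$ is a rational section of $F'\otimes K$. As $dX$ is invertible, this gives $\dim W'-r'\le r'$.

Let $E$ be the last Harder–Narasimhan quotient of $F$. Taking for $W'$ the kernel of $W\to H^0(E)$, we get $h^0(E)\ge2\operatorname{rk}E$. The slope of $E$ is at most $\deg X/r$. ∎

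**2.3. Lemma.** — *If $g\ge M^4$, a correspondence $\Gamma$ of degree $s\ge M^4$ satisfies $\Gamma\cdot\Delta\le 4gs/M^2$.*

*Proof.* Let $a$ and $b$ be the degrees of the projections. Let $\Gamma_0$ and $\Delta_0$ be the components of $\Gamma$ and $\Delta$ orthogonal to the two fibre classes. Adjunction gives $\Gamma^2\ge-2-(2g-2)s$. Hence $-\Gamma_0^2=2ab-\Gamma^2\le s^2/2+2gs$, while $-\Delta_0^2=2g$. By the Hodge index theorem,
$$\Gamma\cdot\Delta\le s+\sqrt{gs^2+4g^2s}\le s\,(1+\sqrt g+2g/\sqrt s)\le 4gs/M^2. \qquad ∎$$

The following proposition is not used in the proof of the theorem. It supplies curves with large $\sigma(C)$.

**2.4. Proposition.** — *If $C$ is defined over a finite field $\mathbb F_\ell\subset k$ and $\sigma=\sigma(C)$, then*
$$\#C(\mathbb F_\ell)\le4(\ell+1)\,\sigma\,(1+\log_\ell 4\sigma).$$

*Proof.* Let $E$ be semistable of slope $\mu$ with $h^0(E)\ge2\operatorname{rk}E$. Let $r_1\ge r_2\ge\cdots$ be the numbers of conditions imposed on $H^0(E)$ by successive general points $x_1,x_2,\dots$. Their sum is at least $2r_1$, so $r_{i+1}\ge r_i/2>0$ for some $i$.

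Let $F\subset E$ be the subsheaf generated by $W=H^0(E(-x_1-\dots-x_{i-1}))$, and let $G=\ker(W\otimes\mathcal O\to F)$. The map $G_x\to F_y$ has rank $N:=r_{i+1}$ for general $(x,y)$, and $d:=\deg F\le2\mu N$. Both $F$ and $G^*$ are globally generated with determinant $\det F$. Their exterior powers therefore embed in sums of copies of $\det F$, and we may regard the minors of $G_x\to F_y$ as sections of $\det F\boxtimes\det F$.

Let $\Phi$ be the Frobenius endomorphism of $C$ over $\mathbb F_\ell$, and let $r$ be the generic rank of $G_x\to F_{\Phi(x)}$. The rank of $G_x\to F_y$ is the codimension of $G_x\cap G_y$ in $G_x$, so it satisfies the triangle inequality. A non-zero minor of size $N$ thus vanishes to order at least $N-jr$ along the graph of $\Phi^j$, and $\ell^j(N-jr)\le d$ for all $j$. In particular $r>0$. For $j=\lfloor N/2r\rfloor$ we get $\ell^j\le4\mu$, whence $N/r\le2(1+\log_\ell4\mu)$.

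Finally, $G_x\to F_{\Phi(x)}$ is zero at every rational point. A non-zero minor of size $r$ gives $r\cdot\#C(\mathbb F_\ell)\le(\ell+1)d$, and the result follows. ∎

By [5] there is a constant $c_p>0$ such that in every genus some curve over $\mathbb F_p$ has at least $c_pg$ points. By Langton's theorem [11], $\sigma$ does not increase under specialization of smooth curves. So the geometric generic curve satisfies $\sigma\ge c_p'\,g/\log g$ for some $c'_p>0$.

## §3. Linear forms of small rank

In this section $e$ is a positive integer with $\operatorname{gon}(C)\ge g/e$. The characteristic plays no role.

**3.1.** A *test bundle* is an extension $\mathcal F$ of a line bundle $L$ by itself, with $0\le\deg L\le2g-2$. It comes with a pairing
$$H^0(K\otimes\mathcal F^*)\times H^0(\mathcal F)\to V.$$
Let $\rho$ be a positive integer. We say that $\varphi\in V^*$ has *rank* $\le\rho$ if, for every test bundle, the composition of this pairing with $\varphi$ has rank $\le\rho$. Split extensions show that the same bound then holds for $H^0(K\otimes L^{-1})\times H^0(L)$.

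We say that $\varphi$ is *supported* on an effective divisor $E$ if it maps to zero in $H^1(\mathcal O(E))$. If $\deg E<\operatorname{gon}(C)$, the map $H^0(\mathcal O(E)|_E)\to V^*$ is injective. Hence a form supported on two divisors of degree $<g/2e$ is supported on their greatest common divisor.

**3.2. Lemma.** — *Let $\Sigma$ be a space of rational sections of some line bundle, with $\dim\Sigma\le s$. Let $L$ be a line bundle of degree $\le2g-2$ with $a:=h^0(L)>4es^2$. Let $1\le a'\le s$, and let $D$ be a general effective divisor of degree $a-a'$. Then the multiplication map on $H^0(L(-D))\otimes\Sigma$ is injective.*

*Proof.* Let $\mathcal R\subset\Sigma\otimes\mathcal O$ be the subbundle of relations. The kernel in question is $H^0(\mathcal R\otimes L(-D))$; suppose it is non-zero.

For a general divisor $D_j$ of degree $j$, let $\mathcal R(D_j)\subset\mathcal R$ be the subbundle generically generated by $H^0(\mathcal R\otimes L(-D_j))$. Its rank $r_j$ is non-increasing in $j$, and $1\le r_j<s$ for $j\le a-a'$. So $r_j=r_{j+1}=:r\ge1$ for some $j\ge a-2s$. Then $\mathcal R(D_{j+1})=\mathcal R(D_j)$ whenever $D_j\le D_{j+1}$. Exchanging points one at a time, we see that $\mathcal R':=\mathcal R(D_j)$ does not depend on the general divisor $D_j$. Each of the first $j$ general points imposes $r$ conditions on $H^0(\mathcal R'\otimes L)$, so
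$$h^0(\mathcal R'\otimes L)\ge r(a-2s).$$

Choose a basis of $\Sigma$. Generically, $\mathcal R'$ is the graph of a matrix of functions over $r$ of the coordinates. Some entry $f$ is non-constant, because $\mathcal R$ contains no non-zero constant vector. Projection embeds $H^0(\mathcal R'\otimes L)$ in $H^0(L)^r$ with codimension $\le2s^2$. Intersecting with the summand that belongs to the column of $f$, we find a subspace of $H^0(L)$ of codimension $\le2s^2$ that $f$ maps into $H^0(L)$.

As $a>4es^2$, there is a $t\ne0$ with $t,ft,\dots,f^{2e}t\in H^0(L)$. Hence $2e\deg f\le2g-2$, which contradicts $\operatorname{gon}(C)\ge g/e$. ∎

**3.3. Lemma.** — *Let $\varphi$ have rank $\le\rho$. Let $L_0$ be a line bundle with $2\rho<h^0(L_0)\le N$ and $h^1(L_0)>4eN^4$. Then $\varphi$ is supported on a divisor $E$ with $h^0(L_0(-E))\ge h^0(L_0)-2\rho$.*

*Proof.* Represent $\varphi$ by rational functions $\varphi_i$. Let $W=H^0(L_0)$, and let $W_0$ be the kernel of $\varphi\colon W\to H^1(L_0)$, which has codimension $\le\rho$. For $w\in W_0$ choose, linearly in $w$, a rational section $h_w$ of $L_0$ such that $h_w+\varphi_iw$ is regular on $U_i$. Let $\Sigma$ be spanned by $W\cdot W$ and by the sections $h_ww'-h_{w'}w$. Then $\dim\Sigma\le N^2$.

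By Lemma 3.2 there is a general effective divisor $D$ such that, for $L=L_0(D)$, the space $T=H^0(K\otimes L^{-1})$ has dimension $2\rho+1$ and multiplication is injective on $T\otimes\Sigma$. By Riemann–Roch, $H^0(L)=W$. Let $T_0$ be the kernel of $\varphi\colon T\to H^1(K\otimes L^{-1})$, and choose $h_t$ for $t\in T_0$ as above. We obtain a bilinear map
$$T_0\times W_0\to V,\qquad [t,w]_\varphi:=h_tw-th_w .$$

Let $v\in V^*$ vanish on $T\cdot W$, and represent it by functions $v_i$. By Serre duality, for all $t\in T$ and $w\in W$ there are rational sections $k_t$, $k_w$ with $k_t+v_it$ and $k_w+v_iw$ regular on $U_i$. The pairs $(w,k_w)$ are sections of the test bundle $\mathcal F$ defined by $L$ and $v$. The pairs $(t,k_t)$ are sections of $K\otimes\mathcal F^*$, and the pairing between them is $[t,w]_v:=k_tw-tk_w$.

For $t\in T_0$ and $w\in W_0$, the form
$$(k_t+v_it)(h_w+\varphi_iw)-(h_t+\varphi_it)(k_w+v_iw)=(k_th_w-h_tk_w)+\varphi_i[t,w]_v-v_i[t,w]_\varphi$$
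is regular on $U_i$. The residue theorem gives
$$v([t,w]_\varphi)=\varphi([t,w]_v).$$

So the forms $v([\ ,\ ]_\varphi)$ make up a linear space of bilinear forms of rank $\le\rho$ on $T_0\times W_0$. Let $T_1$ and $W_1$ be the kernels of a member of maximal rank. All members vanish on $T_1\times W_1$, since otherwise a general linear combination would have larger rank. Thus $[T_1,W_1]_\varphi\subset T\cdot W$. The codimensions of $T_1\subset T$ and $W_1\subset W$ are at most $2\rho$.

Choose a basis $t_1,t_2,\dots$ of $T$ with $t_1\in T_1$. For $w\in W_1$ write $[t_1,w]_\varphi=\sum_j t_j\,l_j(w)$ with $l_j(w)\in W$. For $w,w'\in W_1$ we have
$$[t_1,w]_\varphi\, w'-[t_1,w']_\varphi\, w=-t_1(h_ww'-h_{w'}w).$$
By injectivity on $T\otimes\Sigma$ we may compare the coefficients of $t_1$. This gives $(h_w+l_1(w))w'=(h_{w'}+l_1(w'))w$.

Hence there is a function $\lambda$ with $h_w+l_1(w)=\lambda w$ for all $w\in W_1$. Then $(\lambda+\varphi_i)w$ is a regular section of $L_0$ on $U_i$ for all $w\in W_1$. So $\varphi$ is supported on the base divisor $E$ of $W_1\subset H^0(L_0)$. ∎

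**3.4. Proposition.** — *Put $N=12e\rho+1$, and assume $g\ge(5eN^4)^2$. Then every $\varphi\in V^*$ of rank $\le\rho$ is supported on a divisor of degree $\le24e\rho$.*

*Proof.* Call a line bundle *admissible* if $h^0\ge N$ and $h^1>4eN^4$. By the existence theorem for special divisors ([8], [9]), there is a line bundle $A$ of degree $g-1$ with $h^0(A)=h^1(A)\ge5eN^4$.

Let $L$ be admissible, and let $D$ be a general divisor of degree $h^0(L)-N$. Apply Lemma 3.3 to $L_0=L(-D)$, then to $L_0(-E_1)$, and so on, $6e$ times. We obtain divisors $E_1,\dots,E_{6e}$, each supporting $\varphi$, with $h^0(L_0(-\sum E_j))\ge1$. As $\deg L_0\le 2g-2$, one of them has degree $<g/3e$.

By 3.1 there is a smallest divisor $B$ of degree $<g/3e$ that supports $\varphi$, and it is contained in this $E_j$. It depends neither on $L$ nor on $D$. So $h^0(L(-B-D))\ge1$ for general $D$, which means that
$$h^0(L)-h^0(L(-B))\le N-1 .$$

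This applies to $L=A$. It follows that $K\otimes A^{-1}(B)$ is admissible as well. By Riemann–Roch, the left hand sides for these two bundles add up to $\deg B$. Hence $\deg B\le2(N-1)$. ∎

## §4. Proof of the main result: first order

By 1.2 and Lemma 2.2, part (i) of the main theorem follows from the next statement.

**4.1. Proposition.** — *Let $M=100\,p^ne$, and let $C$ be an ordinary curve of genus $g\ge M^{18}$ with no correspondence of degree $\le M^4$. If $\gamma(C)\ge g/e$, then every $\xi\in H^1(C,\Theta)$ of $\mathbb F_p$-rank $\le n$ is zero.*

The proof occupies the rest of this section. We put $m=p^n$ and $\rho=10m^2e$, and we represent $\xi$ by rational vector fields $\zeta_i$. Note that $\operatorname{gon}(C)\ge g/e$.

**4.2.** *The map $\nu$.* Let $P(z)=\sum_jc_jz^{p^j}$, with $c_0=1$, be the additive polynomial whose roots are the $\mathbb F_p$-linear combinations of the $\xi(\alpha\beta)$ for $\alpha,\beta\in\Lambda$. It has degree $\le m$.

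The Frobenius $F$ on $H^1(\mathcal O)$ is dual to the Cartier operator, so $\langle F^j(\xi\alpha),\beta\rangle=\xi(\alpha\beta)^{p^j}$ for $\alpha,\beta\in\Lambda$. Hence $\sum_jc_jF^j(\xi\alpha)=0$. So there is a function $\nu(\alpha)$ such that
$$\nu(\alpha)+P(\langle\zeta_i,\alpha\rangle)\ \text{ is regular on } U_i\qquad(\alpha\in\Lambda).\tag{4.1}$$
Choose $\nu$ on a basis of $\Lambda$, and extend it to a $k$-linear map $\nu\colon V\to k(C)$.

If $\alpha=a\,dx$ lies in $\Lambda$, then $a^{p^j}$ is the Hasse derivative of $a$ of order $p^j-1$. So the second term in (4.1) extends to a $k$-linear differential operator of order $<m$ with rational coefficients. We draw two conclusions.

(a) The $\mathcal O$-linear extension of $\nu$ takes regular values on the kernel of the map from $V\otimes\mathcal O$ to the bundle of $(m-1)$-jets of $K$.

(b) Put $\delta=d\nu$. Then $\delta_i(\alpha):=\delta(\alpha)+d\langle\zeta_i,\alpha\rangle$ is regular on $U_i$ for all $\alpha\in V$. This follows by differentiating (4.1).

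**4.3. Lemma.** — *At every point $x$ where $\delta$ is regular, its value $\delta_x\in V^*\otimes K_x$ has rank $\le\rho$.*

*Proof.* Let $\mathcal F$ be a test bundle, and put $W=H^0(\mathcal F)$ and $T=H^0(K\otimes\mathcal F^*)$. Applying $\nu$ to the pairing gives a matrix of functions $R\colon W\otimes k(C)\to T^*\otimes k(C)$. We have to show that $\operatorname{rk}(dR)\le\rho$.

Let $\mathcal W\subset W\otimes\mathcal O$ be the kernel of the map to the $(m-1)$-jets of $\mathcal F$. The jet bundle is filtered by the line bundles $L\otimes K^j$ for $0\le j<m$. Each occurs twice, and each has non-negative degree. So $\mathcal W$ has corank $\le2m$, and
$$-\deg\mathcal W\le m(m+1)(2g-2)\le4m^2g.$$
By (a), $R$ is regular on $\mathcal W$.

Write $W=W'\oplus W''$ in such a way that $\mathcal W$ is generically the graph of a matrix $Y$ from $W'$ to $W''$. Write $R=(R',R'')$ accordingly. The matrix $X=R'+R''Y$ is regular on the image of $\mathcal W$ in $W'\otimes\mathcal O$, which has colength $-\deg\mathcal W$. Thus $\deg X\le4m^2g$, and $\operatorname{rk}(dX)\le4m^2e$ by the assumption on $\gamma(C)$.

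Since $\dim W''\le2m$, we have $\operatorname{rk}d(R''Y)\le4m$ and $\operatorname{rk}(dR'')\le2m$. Hence $\operatorname{rk}(dR)\le4m^2e+6m\le\rho$. ∎

**4.4.** *The support of $\delta$.* With $N=12e\rho+1\le121m^2e^2$ we have $5eN^4\le M^9$, so Proposition 3.4 applies. It shows that $\delta_x$ is supported on a divisor of degree $\le240m^2e^2$. This is a closed condition on $x$, so it also holds at the geometric generic point. Let $B$ be the minimal support there.

The divisor $B$ is defined over $k(C)$. To see this, consider the $k(C)$-scheme of divisors of degree $\deg B$ that support $\delta$. It has only one geometric point, by 3.1, and it suffices to show that this point is reduced. A first order deformation of $B$ is contained in $2B$, and $\delta$ comes from a unique linear form on $K|_{2B}$. The largest submodule of $K|_{2B}$ that this form kills is $K(-B)/K(-2B)$. This remains true over the dual numbers, so the deformation is trivial.

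Now let $Z\subset C\times C$ be an effective divisor that is finite of degree $<\operatorname{gon}(C)$ over the first factor. The natural map $\mathrm{pr}_{1*}(\mathcal O(Z)|_Z)\to V^*\otimes\mathcal O$ is injective on each fibre, so its image is a subbundle $\mathcal S_Z$. For $Z=2\Delta$ this is the bundle of differential operators $K\to\mathcal O$ of order $\le1$.

Let $Z\ge2\Delta$ be minimal such that $\delta$ is a rational section of $\mathcal S_Z\otimes K$. Its degree $d$ over the first factor satisfies
$$d\le240m^2e^2+2\le M^2/40.$$
Put $K_1=\mathrm{pr}_1^*K$. By (b), $\delta_i$ is a regular section of $K_1(Z)|_Z$ over $U_i\times C$. The differences $\delta_j-\delta_i$ lie in $\mathcal S_{2\Delta}\otimes K$ and have symbol $\zeta_j-\zeta_i$.

If $\Gamma$ is a component of $Z-2\Delta$, the restrictions of the $\delta_i$ to $\Gamma$ therefore glue to a section of $K_1(Z)|_\Gamma$. This section is non-zero by the minimality of $Z$. Hence
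$$(Z+K_1)\cdot\Gamma\ge0\quad\text{for every component $\Gamma$ of } Z-2\Delta.\tag{4.2}$$

**4.5.** *Elimination of correspondences.* Write $Z=l\Delta+(C\times E)+Y$, where $Y$ is a sum of correspondences. We claim that $Y=0$.

Suppose not, and let $a$ and $b$ be the degrees of $Y$ over the first and second factor. Then $a\le d$ and $a+b>M^4$, so $a\le b/3$. Put $\tau=4g/M^2$. By Lemma 2.3 we have $\Delta\cdot Y\le2\tau b$.

Consider the effective cycle $\mathrm{pr}_{23*}(\mathrm{pr}_{12}^*Y\cdot\mathrm{pr}_{13}^*Y)$ on $C\times C$. It has degree $ab$ over each factor, and its intersection number with $\Delta$ is $Y^2$. It contains $\Delta$ with multiplicity at least $b$, and its other components are correspondences. Lemma 2.3 gives
$$Y^2\le-(2g-2)b+2\tau ab .$$
Also $K_1\cdot Y=(2g-2)a$ and $(C\times E)\cdot Y\le db$. Since $l\le d$ and $4\tau d\le2g/5$, we obtain
$$(Z+K_1)\cdot Y\le b\Big(-\tfrac23(2g-2)+4\tau d+d\Big)<0 .$$
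This contradicts (4.2).

**4.6.** *Conclusion of the proof.* We now have $(Z+K_1)\cdot\Delta=(1-l)(2g-2)+\deg E<0$, so $l=2$ by (4.2). The restrictions of the $\delta_i$ to $\Delta$ are then sections of $K_1(Z)|_\Delta=\Theta(E)$, with differences $\pm(\zeta_j-\zeta_i)$. So $\xi$ maps to zero in $H^1(\Theta(E))$, and we may choose the representatives $\zeta_i$ with poles bounded by $E$ on $U_i$.

For this choice, and for $\alpha\in\Lambda$, the function $\nu(\alpha)$ of (4.1) has degree $\le md<\operatorname{gon}(C)$. It is therefore constant. Thus $P(\langle\zeta_i,\alpha\rangle)$ is regular on $U_i$, and so is $\langle\zeta_i,\alpha\rangle$. As $\Lambda$ generates $K$, each $\zeta_i$ is regular on $U_i$. Hence $\xi=0$. ∎

## §5. Proof of the main result: second order

Proposition 4.1 turns a tangency into a pencil of small slope. We now use such a pencil to control contact of second order. The next result holds for all ordinary curves, including those with correspondences of small degree.

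**5.1. Proposition.** — *Let $p$ be odd, and let $C$ be ordinary. Suppose $C$ has a deformation over $k[t]/(t^3)$ with Serre–Tate parameters $q=(1+t)^B$. Let $u$ be the corank of $B$ modulo $p$. Then*
$$g\le3(p+1)^32^p\,\big(u+1+\gamma(C)\big).$$

The idea is that the variation of the forms $\alpha(t)$ obeys the Leibniz rule with respect to a pencil, on a subspace of small codimension. As this variation is exact, it then has a primitive with few poles, and this bounds the rank of $B$.

**5.2.** *The variation of the forms.* Extend the deformation to $k[[t]]$, put $\theta=(1+t)\,\partial/\partial t$, and let $\xi$ be the Kodaira–Spencer class. The kernel of $\xi\colon V\to V^*$ has dimension $u$. Extend $\alpha\mapsto\alpha(t)$ linearly to $V$. By (1.1), at $t=0$ the class $\nabla_\theta\alpha(t)$ vanishes on affine opens, and $\nabla_\theta^2\alpha(t)$ vanishes altogether.

Lift $\theta$ to vector fields $\theta_i$ over the $U_i$. Put $\zeta_{ij}=\theta_j-\theta_i$ and $\zeta_i=\theta_i-\theta_0$, where $0$ is a fixed index. On Čech–de Rham cocycles, $\nabla_\theta$ acts by
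$$(\omega_i,f_{ij})\mapsto(\mathrm{Lie}_{\theta_i}\omega_i,\ \theta_if_{ij}+\langle\zeta_{ij},\omega_j\rangle).$$
Let $\delta_i(\alpha)$ be the value of $\mathrm{Lie}_{\theta_i}\alpha(t)$ at $t=0$, and write $\delta=\delta_0$. From now on everything is evaluated at $t=0$. The form $\delta_i(\alpha)=\delta(\alpha)+d\langle\zeta_i,\alpha\rangle$ is regular and exact on $U_i$.

Applying $\nabla_\theta$ a second time, we find regular functions $\psi_i(\alpha)$ on $U_i$, linear in $\alpha$, with
$$\psi_j(\alpha)-\psi_i(\alpha)=2\langle\zeta_{ij},\delta_i(\alpha)\rangle+\langle[\theta_i,\zeta_{ij}],\alpha\rangle+\zeta_{ij}\langle\zeta_{ij},\alpha\rangle .$$
The last two terms, and the differences $\delta_j(\alpha)-\delta_i(\alpha)$, depend only on the $1$-jet of $\alpha$. Let $\mathcal N\subset V\otimes\mathcal O$ be the kernel of the map to $1$-jets. The pairs $(\delta_i,\psi_i)$ then define a homomorphism
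$$\mathcal N\to\Omega,\tag{5.1}$$
where $\Omega$ is the extension of $K$ by $\mathcal O$ with class $2\xi$. As $p$ is odd, $h^0(\Omega)=u+1$.

**5.3.** *The Leibniz rule.* Let $X$ be a pencil of rank $r$ and slope $\mu$. Put $s=p+1$ and $N=r^s$. Let $X_1,\dots,X_s$ be the copies of $X$ acting on the factors of $(k^r)^{\otimes s}=k^N$. Matrices acting on different factors commute. For $I\subset\{1,\dots,s\}$ we write $X_I=\prod_{a\in I}X_a$.

Let $\mathcal A\subset\mathcal O^N\subset\mathcal B$ be the $s$th tensor powers of $\{v\in\mathcal O^r\mid Xv\in\mathcal O^r\}$ and of $\mathcal O^r+X\mathcal O^r$. Both inclusions have colength $s\mu N$. For $w\in H^0(\mathcal A\otimes K)$ all $X_Iw$ lie in $V^N$, and we apply $\delta$ to them componentwise.

For distinct $a,b\notin I$, the expression
$$\big(X_a(y)-X_a(x)\big)\big(X_b(y)-X_b(x)\big)\,(X_Iw)(y)$$
is, as a function of $x$, a section of $\mathcal B\otimes V$. It vanishes to order two on the diagonal, so it lies in $H^0(\mathcal B\otimes\mathcal N)$. The map (5.1) sends it to $H^0(\mathcal B\otimes\Omega)$, which has dimension at most $N(u+1+2s\mu)$.

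There are $\kappa=\binom s2 2^{s-2}$ choices for $\{a,b\}$ and $I$. So all these images vanish on a subspace $W\subset H^0(\mathcal A\otimes K)$ with
$$\dim W\ge N\big(g-s\mu-\kappa(u+1+2s\mu)\big).\tag{5.2}$$
For $w\in W$ we have
$$\delta(X_aX_bX_Iw)=X_a\,\delta(X_bX_Iw)+X_b\,\delta(X_aX_Iw)-X_aX_b\,\delta(X_Iw).$$
Define $h^{(a)}\in k(C)^N$ by $dX_a\cdot h^{(a)}=\delta(X_aw)-X_a\delta(w)$. Induction on $\#I$ gives
$$\delta(X_Iw)=X_I\,\delta(w)+\sum_{a\in I}X_{I\setminus a}\,dX_a\cdot h^{(a)}.\tag{5.3}$$

**5.4. Lemma.** — *For $w\in W$ the vectors $h^{(1)},\dots,h^{(s)}$ are equal, and their common value $h$ satisfies $dh=\delta(w)$.*

*Proof.* Let $z$ be a local parameter at a general point $x$, and put $Y_a=X_a-X_a(x)$. The forms (5.3) are exact. Taking combinations with the constant matrices $\pm X_{I'}(x)$ as coefficients, we see that
$$Y_I\,\delta(w)+\sum_{a\in I}Y_{I\setminus a}\,dX_a\cdot h^{(a)}$$
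is exact for every $I$. Its coefficient of $z^{p-1}dz$ is therefore zero.

For $\#I=p$ this coefficient is the value at $x$ of
$$\Big(\prod_{a\in I}\frac{dX_a}{dz}\Big)\sum_{a\in I}h^{(a)}.$$
Hence $\sum_{a\in I}h^{(a)}=0$ for all subsets $I$ with $p$ elements. Since $s=p+1$, the $h^{(a)}$ are all equal.

It now follows from (5.3) that $X_I(\delta(w)-dh)=\delta(X_Iw)-d(X_Ih)$ is exact for all $I$. So $Y_I(\delta(w)-dh)$ is exact. For $\#I=p-1$, the coefficient of $z^{p-1}dz$ shows that $\delta(w)-dh$ vanishes at $x$. ∎

**5.5.** *Proof of Proposition 5.1.* For $w\in W$ put $h_i=h+\langle\zeta_i,w\rangle$. Then $dh_i=\delta_i(w)$ is regular on $U_i$. So the polar parts of the $h_i$, which agree on overlaps, involve only exponents divisible by $p$.

Moreover, $dX_1\cdot h_i=\delta_i(X_1w)-X_1\delta_i(w)$ is a section of $\mathcal B\otimes K$ on $U_i$. Thus $h_i$ lies in $\mathcal L:=(dX_1)^{-1}(\mathcal B\otimes K)$. The identity $dX_1\cdot v=d(X_1v)-X_1\,dv$ shows that $\mathcal A\subset\mathcal L$. The polar parts therefore lie in $Q=(\mathcal L+\mathcal O^N)/\mathcal O^N$, and
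$$\operatorname{length}Q\le\operatorname{length}(\mathcal L/\mathcal A)=N(2g-2+2s\mu).$$

Let $Q'\subset Q$ consist of the polar parts with exponents divisible by $p$. By flatness of Frobenius, $\mathcal O\otimes_{\mathcal O^p}Q'$ injects into $Q$. Hence $\dim Q'\le\frac1p\operatorname{length}Q$.

If $w$ is in the kernel of the linear map $W\to Q'$, the $h_i$ are regular, so $\xi w=0$. This kernel thus has dimension $\le Nu$. Together with (5.2) this gives
$$g-s\mu-\kappa(u+1+2s\mu)\le u+(2g+2s\mu)/p .$$
As $p\ge3$, it follows that
$$g/3\le(\kappa+1)(u+1+2s\mu)\le(p+1)^32^p(u+1+\mu).$$
Taking the infimum over all pencils $X$ finishes the proof. ∎

**5.6.** *Proof of part (ii) of the main theorem.* Suppose the subtorus $q=(1+t)^B$, of corank $u$, lies in the image of $\mathfrak M$ modulo $t^3$. The corresponding tangent vector of $\mathfrak M$ is non-zero and has $\mathbb F_p$-rank $1$. Proposition 4.1 gives $\gamma(C)<g/e$.

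Since $e=9(p+1)^32^p$, Proposition 5.1 says that $u+1+\gamma(C)\ge3g/e$. As $g\ge e$, we conclude that $u>g/e$. ∎
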